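# Petrov–Galerkin Immersed Finite Elements for Three-Dimensional Interface Problems: Failure of the Inf-Sup Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we show that the linear Petrov–Galerkin immersed finite element method is not inf-sup stable at high contrast in three dimensions. The mesh is the standard six-tetrahedra subdivision of a uniform cubic grid. For every sufficiently large fixed contrast and every closed $C^2$ interface, the inf-sup constant is at most $Ch^{1/4}$. Consequently the first-order energy error estimate is false, and the related $H(\mathrm{curl})$ scheme is unstable as well. For a periodic laminate, the method fails even with smooth data. On the same meshes, it is stable for every contrast below $9$.

## 1. Introduction

Elliptic equations whose coefficients jump across a surface describe conduction in composites, fields in dielectrics and flow in layered media. In three dimensions, fitting a mesh to the surface can cost more than solving the equations. This has motivated methods that work on a grid chosen without reference to the interface.

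Immersed finite element (IFE) methods go back to Li [12]. They keep the unknowns of a standard element and build the jump conditions into the shape functions; see [11] for tetrahedra and [4] for cuboids. The resulting functions are discontinuous across cut faces, and there are two established ways to deal with this.

The first is to add penalties on those faces [13]. Guo and Zhang [6] proved optimal error estimates for such a scheme in three dimensions. Their analysis rests on an explicit rank-one operator that extends a polynomial across the interface and is stable however the element is cut.

The second is to use IFE trial functions with standard continuous test functions. This Petrov–Galerkin IFE (PG-IFE) method was developed by Hou and Liu [8] and by Hou, Song, Wang and Zhao [9], with a precursor in [1]. It needs no penalty, and for this reason it has been adopted for $H(\mathrm{curl})$ interface problems [2, 5].

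The analysis of the PG-IFE method depends on an inf-sup condition. This condition is known in one dimension [10]. In two dimensions, Guo, Lin and Zou [5] proved it under an upper bound on the contrast, and they record the general question as one that has been open for years. In three dimensions, Chen, Guo and Zou [2] tested it numerically. Computations have consistently shown optimal convergence [2, 3, 9]. To our knowledge, neither a proof nor a counterexample is available in three dimensions.

This paper makes two contributions. First, we answer the question negatively. There is an absolute constant $\rho_0$ such that, for every contrast $\rho\ge\rho_0$, some planar interface in the cubic lattice supports a nonzero solution of the homogeneous scheme. This solution oscillates along the plane and decays away from it (Theorem 4.4). The idea of looking for such a solution comes from the normal mode analysis of difference schemes [7]. We write the IFE functions with the extension operator of [4, 6]. Near a mesh plane, the scheme becomes the standard Laplacian plus one rank-one term per element, and one of these terms can be made arbitrarily large with a destabilizing sign.

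Second, we show that no closed interface avoids the problem. The Lipschitz dependence of the element matrices on the cut lets us carry the planar solution to any closed $C^2$ surface, on every sufficiently fine grid. This bounds the inf-sup constant by $Ch^{1/4}$ (Theorem 5.1) and rules out the optimal error estimate. Our results concern the six-tetrahedra mesh. They do not decide the two-dimensional question or the question for the subdivisions used in [2], and our $\rho_0$ is not explicit.

Section 2 describes the interface problem and proves a geometric lemma. Section 3 introduces the method and its element matrices. Section 4 constructs the planar solution, and Section 5 derives the consequences for stability and convergence. Section 6 concludes.

## 2. Interface Models and Preliminary Results

Let $\Omega\subset\mathbb R^3$ be a cuboid. Let $D$ be a nonempty open set with $\overline D\subset\Omega$ and with $C^2$ boundary $\Gamma$. One of the sets $D$ and $\Omega\setminus\overline D$, it does not matter which, is denoted by $\Omega^+$ and the other by $\Omega^-$. After scaling, the coefficient is
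$$\beta=1\ \text{ in }\Omega^+,\qquad \beta=1/\rho\ \text{ in }\Omega^-,$$
where $\rho>1$ is the contrast. Given $f\in L^2(\Omega)$, we consider
$$-\nabla\cdot(\beta\nabla u)=f\ \text{ in }\Omega^\pm,\qquad [u]_\Gamma=[\beta\partial_\nu u]_\Gamma=0,\qquad u|_{\partial\Omega}=0. \tag{2.1}$$
Let $d$ be the signed distance to $\Gamma$, positive on the side of $\Omega^+$. It is $C^2$ near $\Gamma$.

Divide $\Omega$ into cubes of edge $h$. The Kuhn mesh $\mathcal T_h$ splits each cube into six tetrahedra, one for each ordering $ijk$ of $1,2,3$, with vertices
$$x,\qquad x+h\mathbf e_i,\qquad x+h(\mathbf e_i+\mathbf e_j),\qquad x+h(\mathbf e_i+\mathbf e_j+\mathbf e_k).$$
Each tetrahedron has exactly one edge parallel to each axis. The direction $\mathbf s=(1,1,0)$ is also an edge direction. Let $V_h$ be the space of continuous piecewise linear functions that vanish on $\partial\Omega$.

We write $\|\cdot\|$ for the $L^2$ norm and $|v|_{1,h}=\|\nabla v\|$, with the gradient taken piecewise. Constants $C,c>0$ may depend on $\Omega$, $\Gamma$ and $\rho$, but not on $h$ or on how $\Gamma$ cuts the mesh.

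The following lemma says that a closed surface imitates any plane parallel to $\mathbf s$, including the offset of that plane from the grid.

**Lemma 2.1.** *Let $\nu$ be a unit vector orthogonal to $\mathbf s$, and let $|d_*|\le1$. For all small $h$ there is a node $x_h$ with*
$$|d(x_h)-hd_*|\le Ch^{3/2},\qquad |\nabla d(x_h)-\nu|\le Ch^{1/2}.$$

*Proof.* Replacing $(d,\nu,d_*)$ by its negative if necessary, we may assume that $d<0$ in $D$. Let $x_0$ maximize $\nu\cdot x$ over $\overline D$. Since $D$ lies in the half-space $\nu\cdot(x-x_0)\le0$, we have
$$\phi(x):=d(x)-\nu\cdot(x-x_0)\ge0.$$
For $x$ near $\Gamma$ and a small fixed $t>0$, Taylor's formula gives $0\le\phi(x-t\nabla\phi(x))\le\phi(x)-\frac t2|\nabla\phi(x)|^2$. This is Glaeser's inequality
$$|\nabla d-\nu|^2\le C\phi. \tag{2.2}$$

Choose a node $x'$ within distance $h$ of $x_0-3h\nu$. Then $d(x')\le-2h$. Along the ray from $x'$ in the direction $\mathbf s$, the quantity $\nu\cdot(x-x_0)$ is constant and at least $-4h$, while $d$ tends to infinity. Let $x_h$ be the first lattice point of this ray with $d(x_h)\ge hd_*$.

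On the edge preceding $x_h$ we have $-4h\le d\le3h$, so $\phi\le7h$. By (2.2), $|\nabla d-\nu|\le Ch^{1/2}$ there. Since $\nu\cdot\mathbf s=0$, the function $d$ changes by at most $Ch^{3/2}$ along this edge. ∎

## 3. Linear IFE Spaces and the PG-IFE Method

On an element $T$, let $L$ be the linear interpolant of $d$, as in [2]. Put $\beta_h=1$ where $L\ge0$ and $\beta_h=1/\rho$ where $L<0$. Let $\bar\beta$ be the mean of $\beta_h$ over $T$.

If $L$ is constant on $T$, the local space is $\mathbb P_1$. Otherwise, let $n=\nabla L$ and $\nu=n/|n|$. The extension operator of [4, 6], taken from the side with the larger coefficient, is
$$\mathcal C(p)=p+(\rho-1)\,q\,L,\qquad q=\frac{n\cdot\nabla p}{|n|^2},\qquad p\in\mathbb P_1. \tag{3.1}$$
The polynomials $p$ and $\mathcal C(p)$ satisfy both jump conditions on the plane $L=0$. The local IFE space $S(T)$ consists of the functions equal to $p$ where $L\ge0$ and to $\mathcal C(p)$ where $L<0$, that is,
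$$u=p-q\mu,\qquad \mu=(\rho-1)\max(-L,0). \tag{3.2}$$
This space is $\mathbb P_1$ when $L$ does not change sign on $T$.

The global space $S_h$ consists of the functions that lie in $S(T)$ on each element, are continuous at the nodes, and vanish at the boundary nodes. The PG-IFE method finds $u_h\in S_h$ such that
$$a_h(u_h,v):=\sum_{T\in\mathcal T_h}\int_T\beta_h\nabla u_h\cdot\nabla v\,dx=(f,v)\qquad\forall v\in V_h. \tag{3.3}$$
Its inf-sup constant is
$$\gamma_h=\inf_{0\ne u\in S_h}\ \sup_{0\ne v\in V_h}\frac{a_h(u,v)}{|u|_{1,h}|v|_{1,h}}.$$

We first compute the element matrices. Let $m$ be the linear interpolant of $\mu$ on $T$, and let $r_j\in[1,\rho]$ be the mean of $1/\beta_h$ on the edge parallel to $\mathbf e_j$. Then $\partial_jm=-(r_j-1)n_j$. Define
$$r=\sum_j\nu_j^2r_j\in[1,\rho],\qquad t=\big(\nu_j(r_j-r)\big)_{j=1}^3.$$
Then $t\cdot\nu=0$ and $n-\nabla m=|n|(r\nu+t)$. We write $\nabla_\tau$ for the part of the gradient orthogonal to $\nu$.

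**Lemma 3.1.** *Nodal interpolation $u\mapsto w$ is a bijection from $S(T)$ onto $\mathbb P_1$, and $c|\nabla w|\le|\nabla u|\le C|\nabla w|$ almost everywhere in $T$. For $v\in\mathbb P_1$, the mean of $\beta_h\nabla u\cdot\nabla v$ over $T$ equals*
$$B_T(w,v)=\bar\beta\,\nabla_\tau w\cdot\nabla_\tau v-\frac{\bar\beta}{r}\,\partial_\nu w\;t\cdot\nabla_\tau v+\frac1r\,\partial_\nu w\,\partial_\nu v. \tag{3.4}$$
*Equivalently,*
$$B_T(w,v)=\bar\beta\,(\nabla w+q\nabla m)\cdot\nabla v+(1-\bar\beta)\,q\,n\cdot\nabla v,\qquad q=\frac{n\cdot\nabla w}{n\cdot(n-\nabla m)}. \tag{3.5}$$

*Proof.* Write $\nabla p=z+qn$ with $z\cdot n=0$. By (3.2), $w=p-qm$, so $\nabla w=z+q|n|(r\nu+t)$. Hence
$$q|n|=\partial_\nu w/r,\qquad z=\nabla_\tau w-(\partial_\nu w/r)\,t.$$
This gives the bijection. Since $\nabla u=z+qn/\beta_h$, it also gives the two-sided bound. Finally, the mean of $\beta_h\nabla u$ is $\bar\beta z+qn$, which yields both formulas. ∎

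To measure the nonsymmetric part of $B_T$, set
$$\|w\|_T^2=\bar\beta|\nabla_\tau w|^2+|\partial_\nu w|^2/r,\qquad \kappa_T=|t|\,(\bar\beta/r)^{1/2}.$$

**Lemma 3.2.** *We have $\kappa_T\le\sqrt\rho-1$ and*
$$B_T(w,w)\ge(1-\kappa_T/2)\|w\|_T^2,\qquad |B_T(w,v)|\le(1+\kappa_T)\|w\|_T\|v\|_T. \tag{3.6}$$
*Moreover, let $h=1$, and let $L,\tilde L$ be affine functions whose gradients have length in $[1,2]$. Then the corresponding forms satisfy*
$$|B_T(w,v)-\tilde B_T(w,v)|\le C\|L-\tilde L\|_{L^\infty(T)}|\nabla w|\,|\nabla v|. \tag{3.7}$$

*Proof.* The bounds (3.6) follow from (3.4) and the Cauchy–Schwarz inequality. From $\sum_j\nu_j^2(r_j-1)(\rho-r_j)\ge0$ we obtain the classical variance bound
$$|t|^2\le(r-1)(\rho-r)\le(\sqrt\rho-1)^2r.$$
Since $\bar\beta\le1$, this gives the bound on $\kappa_T$.

For (3.7), we use (3.5). The vectors $n$ and $\nabla m$ are bounded and Lipschitz in the nodal values of $L$, and the denominator is $|n|^2r\ge1$. The signs of $L$ and $\tilde L$ differ only in a slab of width $C\|L-\tilde L\|_{L^\infty(T)}$, so $\bar\beta$ is Lipschitz too. ∎

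At low contrast, the elementwise argument used in two dimensions in [5] now applies.

**Theorem 3.3.** *If $\rho<9$, then $\gamma_h\ge c$.*

*Proof.* Let $w\in V_h$ interpolate $u\in S_h$. Lemma 3.2 and the bound $\|w\|_T^2\ge|\nabla w|^2/\rho$ give
$$a_h(u,w)\ge\frac{3-\sqrt\rho}{2\rho}\,|w|_{1,h}^2.$$
The result follows from Lemma 3.1. ∎

## 4. A Singular Mode at a Planar Interface

In this section, the mesh is the Kuhn mesh of the whole lattice $\mathbb Z^3$. For an integer $M\ge1$ and $\theta\in[\frac12,1]$, the interface is the zero set of
$$L(x)=x_1-x_2-\frac{x_3-1+\theta}{M},\qquad n=(1,-1,-1/M). \tag{4.1}$$
It is a slight tilt of the mesh plane $x_1=x_2$. Put
$$j(x)=x_3-M(x_1-x_2),\qquad \Lambda=\frac{\rho-1}{M},\qquad \mu_j=\Lambda\max(j-1+\theta,0).$$
Then $\mu(x)=\mu_{j(x)}$ at every node. We seek a solution of the homogeneous scheme with nodal values
$$w(x)=(-1)^{x_2}W_{j(x)},\qquad W\in\ell^2(\mathbb Z). \tag{4.2}$$

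### 4.1. Reduction to sequences

The scheme is invariant under translation by $\mathbf s$ and by $(1,0,M)$. Modulo these translations, the mesh consists of six elements for each $j\in\mathbb Z$. We call this group of six *cell $j$*. It involves the four values
$$X=W_j,\qquad X'=W_{j+1},\qquad Y=W_{j-M},\qquad Y'=W_{j+1-M}.$$
Table 1 lists its elements. The last column is valid for $j<M$ and uses the abbreviations $\mu=\mu_j$ and $\mu'=\mu_{j+1}$.

| ordering | first vertex | $\nabla w$ | $\nabla m$ |
|---|---|---|---|
| 123 | $(0,0,j)$ | $(Y-X,\ -X-Y,\ X-X')$ | $(-\mu,\ \mu,\ \mu'-\mu)$ |
| 312 | $(0,0,j)$ | $(Y'-X',\ -X'-Y',\ X'-X)$ | $(-\mu',\ \mu',\ \mu'-\mu)$ |
| 132 | $(0,0,j)$ | $(Y-X,\ -X'-Y',\ Y'-Y)$ | $(-\mu,\ \mu',\ 0)$ |
| 213 | $(0,-1,j)$ | $(Y-X,\ X+Y,\ Y'-Y)$ | $(-\mu,\ \mu,\ 0)$ |
| 321 | $(0,-1,j)$ | $(Y'-X',\ X'+Y',\ Y-Y')$ | $(-\mu',\ \mu',\ 0)$ |
| 231 | $(0,-1,j)$ | $(Y'-X',\ X+Y,\ X'-X)$ | $(-\mu',\ \mu,\ \mu'-\mu)$ |

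*Table 1. The six elements of cell $j$.*

Let $v$ have the form (4.2) with a sequence $\bar W$. From here on, bars on $W$, $X$ and $Y$ mark values of the test function. Let $\mathfrak a(W,\bar W)$ be the sum of $B_T(w,v)$ over the elements of all cells, and let $A$ be its bounded operator on $\ell^2(\mathbb Z)$. By translation invariance, $(AW)_{j(x)}$ is $\pm6$ times the residual of the homogeneous scheme at the node $x$. So it suffices to solve $AW=0$.

By Table 1, the sum of $\nabla w\cdot\nabla v$ over one cell is
$$6(X\bar X+X'\bar X'+Y\bar Y+Y'\bar Y')+3(X'-X)(\bar X'-\bar X)+3(Y'-Y)(\bar Y'-\bar Y). \tag{4.3}$$
This is the contribution of each cell with $j\le-1$. Each cell with $j\ge M+1$ contributes (4.3) divided by $\rho$. Note that (4.3) does not couple $X,X'$ with $Y,Y'$.

The next lemma confines any loss of positivity to a number of cells that is independent of $M$.

**Lemma 4.1.** *Let $K$ be an integer with $6\Lambda+1\le K<M$. If $j<0$ or $j\ge K$, then $\kappa_T\le1$ on every element of cell $j$. The contribution of such a cell to $\mathfrak a(W,W)$ is at least $(\min_T\bar\beta)(X^2+Y^2)$.*

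*Proof.* For $j<0$ we have $t=0$. Let $j\ge K$, and put $R_j=1+\mu_j-\mu_{j-M}$. On each element of the cell, $r_1$ and $r_2$ belong to $\{R_j,R_{j+1}\}$. Also $0\le R_{j+1}-R_j\le\Lambda$ for all $j$.

The vector $t$ is the projection of $(\nu_i(r_i-r_1))_i$ onto $\nu^\perp$. Therefore
$$|t|\le|r_2-r_1|+(\rho-1)/M\le2\Lambda,\qquad r\ge\tfrac23R_j\ge\tfrac23\Lambda(K-1). \tag{4.4}$$
It follows that $\kappa_T^2\le6\Lambda/(K-1)\le1$.

The direction $\mathbf s$ is tangent to the interface. The derivative $\mathbf s\cdot\nabla w$ equals $-2X$ on element 123 and $2Y$ on element 213. The last claim now follows from (3.6). ∎

### 4.2. The limit system

We shall let $M$ and $\rho$ tend to infinity while $\Lambda$ converges, and follow the unknowns $X_k=W_k$ and $Y_k=W_{k-M}$ for fixed $k$. In this subsection we study the resulting system on its own. Lemma 4.3 will justify the passage to the limit.

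On the elements of cell $k$, the values of $L$ tend to $0$ at the $X$-nodes and to $1$ at the $Y$-nodes. Hence $\bar\beta\to1$, and (3.5) tends to
$$\nabla w\cdot\nabla v+\frac{\partial_1w-\partial_2w}{2-\partial_1m+\partial_2m}\,\nabla m\cdot\nabla v. \tag{4.5}$$
Introduce the coefficients
$$s_k=\frac{\mu_k}{1+\mu_k},\qquad a_k=\frac{\mu_k}{2+\mu_k+\mu_{k+1}},\qquad b_k=\frac{\mu_{k+1}}{2+\mu_k+\mu_{k+1}},$$
$$e_k=b_k-a_k,\qquad c_k=\frac{\mu_{k+1}-\mu_k}{1+\mu_k},\qquad \hat c_k=\frac{\mu_{k+1}-\mu_k}{1+\mu_{k+1}}.$$
We evaluate the second term of (4.5) from Table 1. Elements 123, 312, 213 and 321 together give
$$-2s_k(X\bar X+Y\bar Y)-2s_{k+1}(X'\bar X'+Y'\bar Y')+(\hat c_kY'-c_kY)(\bar X'-\bar X).$$
Elements 132 and 231 together give
$$2(Y'-X)(a_k\bar X-b_k\bar Y')-2(Y+X')(a_k\bar Y+b_k\bar X')+e_k(Y'-Y-X-X')(\bar X'-\bar X).$$

The limit form is the sum over $k$ of these two expressions and (4.3), together with
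$$\sum_k\big[12Y_k\bar Y_k+3(Y_{k+1}-Y_k)(\bar Y_{k+1}-\bar Y_k)\big], \tag{4.6}$$
which comes from the uncut cells $k-M$. Let $A_\infty$ be its operator. The coefficients of $\bar X_k$ and $\bar Y_k$ are, respectively,
$$\begin{aligned}
\mathcal P_k={}&(18-4s_k-2a_k-2b_{k-1}+e_k-e_{k-1})X_k-(3+e_{k-1})X_{k-1}-(3-e_k)X_{k+1}\\
&-(2b_{k-1}+e_{k-1}+c_{k-1})Y_{k-1}+(e_{k-1}+e_k+\hat c_{k-1}+c_k)Y_k+(2a_k-e_k-\hat c_k)Y_{k+1},\\
\mathcal Q_k={}&(36-4s_k-2a_k-2b_{k-1})Y_k-6Y_{k-1}-6Y_{k+1}+2b_{k-1}X_{k-1}-2a_kX_{k+1}.
\end{aligned}\tag{4.7}$$

These formulas make sense for all $\Lambda>0$ and all $\theta\ge\frac12$, and we shall use the values $\theta>1$ as well. In this range,
$$0\le a_k\le\tfrac12,\qquad 0\le s_k,\,b_k,\,e_k,\,\hat c_k\le1,\qquad 0\le c_k\le2\quad(k\ne0).$$
The only coefficient that can be large is $c_0=\mu_1=\Lambda\theta$. Let $A'$ be the operator (4.7) with $c_0$ replaced by $0$. Then
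$$A_\infty(X,Y)=A'(X,Y)-\mu_1Y_0\,F, \tag{4.8}$$
where $F$ has the entry $1$ in row $\mathcal P_1$, the entry $-1$ in row $\mathcal P_0$, and no other nonzero entries.

Consider the rows of $A'$. In row $\mathcal P_k$, the diagonal entry exceeds the sum of the moduli of the other $X$-entries by at least $3$, and the moduli of the $Y$-entries sum to at most $12$. In row $\mathcal Q_k$, the corresponding numbers are $17$ and $3$.

Thus $A'$ is uniformly diagonally dominant for the norm $\max(\|X\|_\infty,\frac92\|Y\|_\infty)$, and so it is invertible on bounded sequences. If $A'(X,Y)=(P,Q)$, then
$$3\|X\|_\infty\le12\|Y\|_\infty+\|P\|_\infty,\qquad 17\|Y\|_\infty\le3\|X\|_\infty+\|Q\|_\infty.$$
Adding these inequalities gives
$$5\|Y\|_\infty\le\|P\|_\infty+\|Q\|_\infty. \tag{4.9}$$

Now define
$$g(\Lambda,\theta)=\mu_1Y_0,\qquad\text{where }(X,Y)=(A')^{-1}F.$$
By (4.8), $A_\infty$ has a bounded nonzero null vector exactly when $g=1$. The coefficients of $A'$ are continuous in $(\Lambda,\theta)$ and analytic in $\theta$, locally uniformly with respect to $k$. Hence $g$ is continuous, and it is real analytic in $\theta$.

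**Lemma 4.2.** *There are $\Lambda_0>0$ and $\theta_1,\theta_2\in[\frac12,1]$ such that $g(\Lambda_0,\theta_1)<1<g(\Lambda_0,\theta_2)$.*

*Proof.* We first show that $g\to+\infty$ in each of two regimes:

- (I) $\theta=1$ and $\Lambda\to\infty$;
- (II) $\Lambda$ is fixed and $\theta\to\infty$.

For $k\le0$, row $\mathcal Q_k$ reads $6Y_k=Y_{k-1}+Y_{k+1}$. Hence $Y_0=\lambda Y_1$ with $\lambda=3-2\sqrt2$. Since $\mu_1\to\infty$ in both regimes, it suffices to bound $Y_1$ from below by a positive constant.

In both regimes the rows of $A'$ converge. We have $\mathcal P_k=18X_k-3X_{k-1}-3X_{k+1}$ for $k<0$, and $\mathcal Q_k=36Y_k-6Y_{k-1}-6Y_{k+1}$ for $k\le0$. The other limit rows are
$$\mathcal P_0=19X_0-3X_{-1}-2X_1+Y_0-2Y_1$$
and, for $k\ge1$,
$$\begin{aligned}
\mathcal P_k={}&(12+2e_k-2e_{k-1})X_k-(3+e_{k-1})X_{k-1}-(3-e_k)X_{k+1}\\
&-(1+2e_{k-1}+c_{k-1})Y_{k-1}+(e_{k-1}+e_k+\hat c_{k-1}+c_k)Y_k+(1-2e_k-\hat c_k)Y_{k+1},\\
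\mathcal Q_k={}&(30+e_k-e_{k-1})Y_k-6Y_{k-1}-6Y_{k+1}+(1+e_{k-1})X_{k-1}-(1-e_k)X_{k+1}.
\end{aligned}$$
Here $e_0=\hat c_0=1$ and $c_0=0$. For $k\ge1$, the triple $(e_k,c_k,\hat c_k)$ equals $(\frac1{2k+1},\frac1k,\frac1{k+1})$ in regime (I) and $(0,0,0)$ in regime (II).

Table 2 gives a finitely supported vector $(\tilde X,\tilde Y)$ for each regime. It also gives the residual $(P,Q)=A'(\tilde X,\tilde Y)-10^4F$ for the limit rows. Residuals in regime (I) are rounded to the nearest integer, and all entries outside the table vanish.

| | $k=-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|---|---|---|
| (I) $\tilde X_k$ | 0 | −13 | −77 | −449 | 827 | 264 | 72 | 18 | 0 |
| (I) $\tilde Y_k$ | 0 | 0 | 0 | 5 | 31 | −32 | −18 | −6 | 0 |
| (I) $P_k$ | 39 | −3 | 0 | −11 | 7 | 3 | −1 | 13 | −47 |
| (I) $Q_k$ | 0 | 0 | −30 | −6 | −3 | 11 | −10 | 10 | 56 |
| (II) $\tilde X_k$ | 0 | −13 | −76 | −441 | 893 | 243 | 63 | 16 | 0 |
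| (II) $\tilde Y_k$ | 0 | 0 | 0 | 6 | 35 | −23 | −12 | −4 | 0 |
| (II) $P_k$ | 39 | −6 | −6 | −1 | −6 | 1 | −2 | 15 | −44 |
| (II) $Q_k$ | 0 | 0 | −36 | 6 | −8 | 2 | 29 | 15 | 40 |

*Table 2. Approximate solutions and their residuals.*

Only finitely many rows are involved. So, far enough along either regime, the residual for the actual operator $A'$ has all entries at most $60$ in modulus. By (4.9),
$$|10^4Y_1-\tilde Y_1|\le\frac{60+60}5=24.$$
Since $\tilde Y_1\ge31$, we obtain $Y_1\ge7\cdot10^{-4}$. This proves that $g\to+\infty$ in both regimes.

Suppose now that the lemma is false. Then $(0,\infty)$ is the union of the relatively closed sets
$$\mathcal F_-=\{\Lambda: g(\Lambda,\cdot)\le1\text{ on }[\tfrac12,1]\},\qquad \mathcal F_+=\{\Lambda: g(\Lambda,\cdot)\ge1\text{ on }[\tfrac12,1]\}.$$
Small values of $\Lambda$ belong to $\mathcal F_-$, because (4.9) gives $|g|\le\Lambda\theta/5$. Large values belong to $\mathcal F_+$, because regime (I) excludes them from $\mathcal F_-$.

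By connectedness, the two sets have a common point $\Lambda_*$. Then $g(\Lambda_*,\theta)=1$ on $[\frac12,1]$, and by analyticity on $[\frac12,\infty)$. This contradicts regime (II). ∎

### 4.3. Return to finite contrast

Fix an integer $K\ge6\Lambda_0+2$. For large $\rho$, choose
$$M=\lfloor(\rho-1)/\Lambda_0\rfloor.$$
Then $\Lambda\to\Lambda_0$ as $\rho\to\infty$, and Lemma 4.1 applies.

Let $\mathfrak b$ be the form obtained from $\mathfrak a$ by replacing the contributions of the cells $0\le j<K$ with (4.3). Let $G$ be its operator. Define $G_\infty$ from $A_\infty$, with $\Lambda=\Lambda_0$, in the same way.

By Lemma 4.1, $G$ is coercive on $\ell^2$. The lower bound in that lemma passes to the limit in each cell, so $G_\infty$ is coercive too. The differences $A-G$ and $A_\infty-G_\infty$ are finite matrices that involve only the unknowns
$$\mathcal S=\{X_0,\dots,X_K,\ Y_0,\dots,Y_K\}.$$
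Therefore
$$\Delta_\rho(\theta)=\det(G^{-1}A),\qquad \Delta_\infty(\theta)=\det(G_\infty^{-1}A_\infty)$$
are determinants of real matrices of the fixed size $2K+2$. They are continuous in $\theta\in[\frac12,1]$. Moreover, $\Delta_\rho(\theta)=0$ if and only if $A$ has a nonzero null vector in $\ell^2$.

**Lemma 4.3.** *For each $\theta\in[\frac12,1]$, we have $\Delta_\rho(\theta)\to\Delta_\infty(\theta)$ as $\rho\to\infty$.*

*Proof.* By (4.5), the matrix $A-G$ converges to $A_\infty-G_\infty$. It remains to prove that the block of $G^{-1}$ on $\mathcal S$ converges to that of $G_\infty^{-1}$. In this proof, constants are independent of $\rho$.

Let $GW=H$, where $H$ is a fixed vector supported on $\mathcal S$. Every cell contributes a nonnegative amount to $\mathfrak b(W,W)$, and the replaced cells control all unknowns in $\mathcal S$. Hence $\mathfrak b(W,W)\le C$.

For each fixed $k$, we have $\bar\beta\to1$ on cell $k$. By Lemma 4.1 and Fatou's lemma, every sequence $\rho\to\infty$ has a subsequence along which all $X_k$ and $Y_k$ converge, with a limit in $\ell^2\times\ell^2$.

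Now fix finitely supported test sequences $(\bar X,\bar Y)$. For large $M$, they meet only cells with indices $k-M$, $k$ or $k+M$, where $k$ ranges over a fixed finite set.

- The cells $k-M$ contribute exactly (4.6), because (4.3) does not couple the two layers of a cell.
- The contributions of the cells $k$ converge to those in the definition of $G_\infty$.
- On an element of a cell $k+M$, the nodal values of $L$ tend to $0$ or $-1$, and at least one tends to $-1$. So $\bar\beta\to0$. Also $r\ge\frac23R_{k+M}\to\infty$, and hence $\|v\|_T\to0$. By (3.6) and Lemma 4.1,
$$|B_T(w,v)|\le2\|w\|_T\|v\|_T\le C\,\mathfrak b(W,W)^{1/2}\|v\|_T\to0.$$

The limit therefore solves $G_\infty(X,Y)=H$. This solution is unique in $\ell^2\times\ell^2$, so the whole family converges. ∎

**Theorem 4.4.** *There is an absolute constant $\rho_0$ with the following property. For every $\rho\ge\rho_0$ there are $M\in\mathbb N$, $\theta\in[\frac12,1]$ and $W\ne0$ such that the IFE function with nodal values (4.2) solves the homogeneous PG-IFE equations for the plane (4.1) at every node of $\mathbb Z^3$. Moreover, $|W_j|\le C(3-2\sqrt2)^{|j|}$.*

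*Proof.* The operator $A'$ is injective and differs from the invertible operator $G_\infty$ by a finite matrix. So it is invertible on $\ell^2\times\ell^2$. By (4.8),
$$\Delta_\infty(\theta)=\det(G_\infty^{-1}A')\,\big(1-g(\Lambda_0,\theta)\big).$$
The first factor is continuous in $\theta$ and never vanishes. Lemma 4.2 therefore gives $\Delta_\infty(\theta_1)\Delta_\infty(\theta_2)<0$.

By Lemma 4.3, $\Delta_\rho(\theta_1)\Delta_\rho(\theta_2)<0$ for all large $\rho$. Hence $\Delta_\rho$ vanishes at some $\theta$ between $\theta_1$ and $\theta_2$, and there is a nonzero $W\in\ell^2$ with $AW=0$.

For $|j|\ge M+2$, formula (4.3) shows that the equations read $6W_j=W_{j-1}+W_{j+1}$. This gives the stated decay. ∎

**Remark 4.5.** The large term in (4.8) comes from element 123 of cell $0$. Only one vertex of this element lies where $L<0$, and the extension (3.1) changes the value there by $\mu_1$ times the normal derivative. This creates a large tangential flux along the edge parallel to $\mathbf e_3$. The sign $Y_1>0$ says that this flux reinforces the normal derivative that caused it.

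Table 2 suggests that $\Lambda_0$ is of order $10^3$, and our argument takes $M$ large compared with $\Lambda_0$. The resulting $\rho_0$ is therefore very large. We do not claim that it is the true threshold.

## 5. Instability and Errors of PG-IFE Solutions

Throughout this section, we fix $\rho\ge\rho_0$. We take $M$, $\theta$ and the nodal function $w$ from Theorem 4.4. Nodal functions are identified with their piecewise linear interpolants.

**Theorem 5.1.** *Let $\Gamma$ be any interface as in Section 2. For all small $h$ there is a nonzero $u_h^*\in S_h$, supported in a ball of radius $Ch^{3/4}$, such that*
$$|a_h(u_h^*,v)|\le Ch^{1/4}|u_h^*|_{1,h}|v|_{1,h}\qquad\forall v\in V_h. \tag{5.1}$$
*In particular, $\gamma_h\le Ch^{1/4}$.*

*Proof.* We first localize the planar solution. Let $\mathcal K$ be the matrix of the scheme for the plane (4.1). It has bounded entries, couples only neighboring nodes, and satisfies $\mathcal Kw=0$. It commutes with the translation $(\mathcal Uv)(x)=v(x-\mathbf s)$, and $\mathcal Uw=-w$.

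Let $\zeta$ be a smooth function supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. For large $R$, put $\zeta_R(x)=\zeta(x/R)$ and
$$w_R=(I-\mathcal U)(\zeta_Rw)=(\zeta_R+\mathcal U\zeta_R)\,w.$$
The function $|w|$ is periodic along the plane and decays exponentially away from it. Hence the sum of $w(x)^2$ over $|x|\le R$ is comparable to $R^2$. Since $w$ changes sign along every edge parallel to $\mathbf s$, we have
$$\|\nabla w_R\|\ge cR. \tag{5.2}$$

From $\mathcal Kw=0$ and $|\nabla\zeta_R|\le C/R$ we obtain $\|\mathcal K(\zeta_Rw)\|_{\ell^2}\le C$. Thus, for every finitely supported $v$,
$$|\langle\mathcal Kw_R,v\rangle|=\big|\langle\mathcal K(\zeta_Rw),(I-\mathcal U^{-1})v\rangle\big|\le C\|\nabla v\|\le CR^{-1}\|\nabla w_R\|\,\|\nabla v\|. \tag{5.3}$$

Next we pass to $\Gamma$. Apply Lemma 2.1 with $\nu=n/|n|$ and $d_*=L(0)/|n|$, where $L$ and $n$ are given by (4.1). Take $R=h^{-1/4}$. For $|x|\le R+4$, Taylor's formula gives
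$$\big|\,|n|h^{-1}d(x_h+hx)-L(x)\big|\le C\big(h^{1/2}+h^{1/2}R+hR^2\big)\le Ch^{1/4}.$$
Multiplying a level set function by a positive constant does not change the IFE space. So, after rescaling, (3.7) shows that the element forms for $\Gamma$ and for the plane differ by at most $Ch^{1/4}$ on the support of $w_R$.

Let $u_h^*$ be the IFE function whose value at the node $x_h+hx$ is $w_R(x)$. For small $h$, its support lies inside $\Omega$, and it is nonzero by (5.2). Both sides of (5.1) scale in the same way under dilation. Hence (5.3), the bound on the element forms and Lemma 3.1 give (5.1). ∎

The loss of stability also spoils the error estimate, so it is not merely an obstacle to one method of proof.

**Corollary 5.2.** *For all small $h$, either the matrix of (3.3) is singular or there is a nonzero $f\in L^2(\Omega)$ for which*
$$|u-u_h|_{1,h}\ge ch^{3/4}\|f\|.$$
*Along any sequence $h\to0$ for which the matrices are nonsingular, there is a single $f\in L^2(\Omega)$ such that $h^{-\sigma}|u-u_h|_{1,h}$ is unbounded for every $\sigma>\frac34$.*

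*Proof.* Assume that the matrix is nonsingular. Define $f\in V_h$ by $(f,v)=a_h(u_h^*,v)$ for all $v\in V_h$. Then $f\ne0$ and $u_h=u_h^*$. By (5.1), the inverse inequality and the $H^1$ stability of the $L^2$ projection on uniform meshes,
$$h\|f\|+\|f\|_{H^{-1}(\Omega)}\le Ch^{1/4}|u_h^*|_{1,h}.$$
The exact solution therefore satisfies $\|\nabla u\|\le Ch^{1/4}|u_h^*|_{1,h}$. For small $h$, it follows that
$$|u-u_h|_{1,h}\ge\tfrac12|u_h^*|_{1,h}\ge ch^{3/4}\|f\|.$$
The last assertion follows from the uniform boundedness principle, applied to the maps $f\mapsto h^{-3/4}|\log h|\,\nabla(u-u_h)$. ∎

We now turn to the $H(\mathrm{curl})$ problem. Let $N_h$ be the lowest-order Nédélec space with zero tangential trace. For a bounded coefficient $\alpha_h>0$, the scheme of [2, 5] uses test functions in $N_h$ and the form
$$\mathcal A_h(\mathbf u,\mathbf v)=\sum_T\int_T\big(\alpha_h\operatorname{curl}\mathbf u\cdot\operatorname{curl}\mathbf v+\beta_h\mathbf u\cdot\mathbf v\big)\,dx.$$
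Its trial space contains the piecewise gradients of the nodal IFE functions, by the exact sequence on which it is built.

**Corollary 5.3.** *On the Kuhn mesh, for any trial space containing $\nabla S_h$, the inf-sup constant of $\mathcal A_h$ in the piecewise $H(\mathrm{curl})$ norm is at most $Ch^{1/4}$.*

*Proof.* We use the standard discrete Helmholtz decomposition on a convex domain [14, Chapters 3 and 7]. Every $\mathbf v\in N_h$ can be written as $\nabla\varphi+\mathbf z_h$, with $\varphi\in V_h$ and $\|\nabla\varphi\|\le\|\mathbf v\|$, and there is a field $\mathbf z\in H^1(\Omega)^3$ with
$$\|\mathbf z\|_{H^1}+h^{-1}\|\mathbf z-\mathbf z_h\|\le C\|\operatorname{curl}\mathbf v\|.$$
Let $\mathcal O$ be the ball of Theorem 5.1. By Hölder's and Sobolev's inequalities,
$$\|\mathbf z\|_{L^2(\mathcal O)}\le|\mathcal O|^{1/3}\|\mathbf z\|_{L^6}\le Ch^{3/4}\|\mathbf z\|_{H^1}.$$
The field $\nabla u_h^*$ is curl free on each element. Hence (5.1) gives
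$$|\mathcal A_h(\nabla u_h^*,\mathbf v)|\le|a_h(u_h^*,\varphi)|+\|\nabla u_h^*\|\,\|\mathbf z_h\|_{L^2(\mathcal O)}\le Ch^{1/4}\|\nabla u_h^*\|\,\|\mathbf v\|_{H(\mathrm{curl})}.$$
This is the claimed bound. ∎

For a flat periodic interface, no cutoff along the plane is needed, and the failure is exponentially strong. Consider the torus $\mathbb R^3/\mathbb Z^3$ with the laminate
$$\Omega^-=\{x:\ x_3-M(x_1-x_2)\in(0,\tfrac12)+\mathbb Z\}.$$
For even $N$, let $h=1/N$, and use the Kuhn mesh with nodes $h(x+(\theta-1)\mathbf e_3)$, $x\in\mathbb Z^3$. Data have mean zero, and solutions are taken modulo constants.

**Theorem 5.4.** *For this laminate, $\gamma_h\le Ce^{-c/h}$. Either the scheme is singular for infinitely many even $N$, or there is an $f\in C^\infty$ for which $|u_h|_{1,h}$ is unbounded as $h\to0$.*

*Proof.* Set $W_j$ to zero for $N/8<|j|\le N/2$, and extend it with period $N$. Since $N$ is even, (4.2) then defines an IFE function $u_h^*$ on the torus, with $|u_h^*|_{1,h}\ge c$.

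For large $N$, the scheme on the support of $u_h^*$ is the rescaled scheme for the plane (4.1). So the truncation is the only source of residual. By the decay in Theorem 4.4, $|a_h(u_h^*,\phi_x)|\le Ce^{-cN}$ for every nodal basis function $\phi_x$. These residuals sum to zero. The Poincaré inequality, with its polynomial factors in $N$ absorbed into the exponential, gives the bound on $\gamma_h$.

Choose smooth functions $\chi_x$, each supported in one element, with $(\chi_x,\phi_y)=\delta_{xy}$ and $\|\chi_x\|_{C^l}\le C_lN^{l+3}$. Put
$$f_N=\sum_xa_h(u_h^*,\phi_x)\chi_x.$$
Then $f_N$ has mean zero, $u_h^*$ solves the scheme with data $f_N$, and $f_N\to0$ in every $C^l$.

Suppose that the scheme is nonsingular for all large even $N$ and has bounded solutions for every smooth $f$. The Banach–Steinhaus theorem in $C^\infty$ then gives $|u_h|_{1,h}\le C\|f\|_{C^l}$ for some $l$, uniformly in $N$. The data $f_N$ contradict this. ∎

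**Remark 5.5.** The way $\Gamma$ is approximated does not matter in Theorem 5.1. One may replace the interpolant of $d$ by any elementwise affine function within $Ch^2$ of $d$, or integrate the exact coefficient $\beta$ in (3.3). Either change perturbs the element forms by $O(h)$, which is smaller than the $O(h^{1/4})$ perturbation already allowed in the proof.

## 6. Conclusions

We have shown that the linear PG-IFE method on the Kuhn mesh is stable for contrasts below $9$ and unstable for all sufficiently large contrasts. The instability occurs for every closed $C^2$ interface, whichever side carries the larger coefficient, and refining the mesh does not remove it. It rules out the optimal energy error estimate and carries over to the $H(\mathrm{curl})$ scheme. In three dimensions, therefore, conforming test functions cannot in general take the place of the face penalties of [6, 13]. The exact threshold, other subdivisions of the cube, and the two-dimensional case at high contrast remain open.
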